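\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qisog}{\stackrel{\Q}{\sim}}
\newcommand{\jac}[1]{{\rm Jac}({#1})}

\begin{document}

\title[The criterion for non-hyperelliptic modular curves of genus $3$]{A short proof of the criterion for non-hyperelliptic modular curves of genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a three dimensional quotient of $J_1(N)$ over $\Q$. Gonz\'alez-Jim\'enez and Oyono gave a criterion that decides whether the cusp forms attached to $A$ are the differentials of a non-hyperelliptic genus $3$ curve dominated by $X_1(N)$. We give a short proof of their criterion, based on Euler's identity and the chain rule. The proof also shows that the irreducibility and smoothness required of the quartic in the criterion are automatic. As a consequence, the criterion reduces to one system of linear equations.
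\end{abstract}

\maketitle

\section{Introduction}

Let $X_1(N)$ be the modular curve of level $N$ over $\Q$, and let $J_1(N)$ be its jacobian. A curve over $\Q$ is called modular when some $X_1(N)$ dominates it over $\Q$. Its holomorphic differentials then pull back to a space of cusp forms of weight $2$. To find modular curves, one needs to recognize the spaces that arise in this way.

Gonz\'alez-Jim\'enez and Gonz\'alez \cite{GG} determined the new modular curves of genus $2$ with $\Q$-simple jacobian. Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} proved finiteness for new modular curves of each genus $g\ge 2$, and solved the recognition problem for hyperelliptic curves. Gonz\'alez-Jim\'enez and Oyono solved it for non-hyperelliptic curves of genus $3$. Their main result \cite[Proposition 2]{GO} says that a basis $f=(f_1,f_2,f_3)$ of the space must satisfy a non-singular quartic equation $F(f)=0$, that the function
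$$
\psi_F(f)=\frac{f_3f_1'-f_1f_3'}{\frac{\partial F}{\partial Y}(f)}
$$
must be constant, and that these two conditions suffice. With this criterion they found $44$ new modular curves.

The purpose of this note is to give a simpler proof of the criterion. The proof in \cite{GO} pulls back the explicit basis of differentials of a plane quartic. It then obtains the constancy of $\psi_F$ from an auxiliary lemma, proved by pushing divisors forward \cite[Lemma 2]{GO}, and passes to an arbitrary basis by a transformation formula for $\psi_F$ under ${\rm GL}_3(\C)$. We need none of these three steps. For necessity we work on the quartic itself. There the ratio between $f\times f'$ and $\nabla F(f)$ visibly has no poles, and so it is constant. For sufficiency we read the condition as saying that $f_3\,dz$ comes from the image of $(f_1:f_2:f_3)$, and we compare dimensions. This second argument needs weaker hypotheses than those of \cite{GO}.

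Sections 2 and 3 fix the definitions and state the two textbook facts on plane curves that we use. Section 4 contains the proof, followed by the linear form of the criterion and an example.

{\it Remark:}
The ingredients of the argument are classical. The proportionality between $w\times w'$ and $\nabla F(w)$ along a plane curve underlies the usual construction of its differentials (see \cite{BK} or \cite[\S 3.2]{LRZ}), and $w\times w'$ is the Gaussian map of \cite{Wahl}. The use of a quotient $dx/\omega$ to pass between differentials and function fields appears for hyperelliptic curves in \cite[\S 2]{BGGP}.

{\it Notation:}
Curves are projective and geometrically irreducible. They are smooth, with the possible exception of plane curves. We write $\mathbb{H}$ for the upper half plane, $z$ for its coordinate and $q=e^{2\pi iz}$. For a form $F\in\C[X,Y,Z]$ we put $\nabla F=(F_X,F_Y,F_Z)$. On $\C^3$ we use the bilinear products
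$$
u\cdot v=u_1v_1+u_2v_2+u_3v_3,\qquad
u\times v=(u_2v_3-u_3v_2,\ u_3v_1-u_1v_3,\ u_1v_2-u_2v_1).
$$
The symbol $\Qisog$ denotes isogeny over $\Q$.

\section{Modular curves}

We follow the conventions of \cite[\S 3.1]{BGGP} and \cite[\S 2]{GO}. In particular, the functions on $X_1(N)$ defined over $\Q$ are those with rational $q$-expansion. The map $f\mapsto f(z)\,dz$ identifies the space $S_2(N)$ of weight $2$ cusp forms for $\Gamma_1(N)$ with $H^0(X_1(N)_\C,\Omega^1)=H^0(J_1(N)_\C,\Omega^1)$.

\begin{definition}
A {\it modular abelian variety} of level $N$ is an abelian variety $A$ over $\Q$ together with a surjective $\Q$-homomorphism $\nu:J_1(N)\to A$. We put $S_2(A)=\nu^*H^0(A_\C,\Omega^1)\subseteq S_2(N)$.
\end{definition}

The space $S_2(A)$ has dimension $\dim A$. It has a basis of differentials defined over $\Q$, because $\nu$ is defined over $\Q$.

\begin{definition}
For a non-constant morphism of curves $\pi:X_1(N)\to C$, over $\Q$ or over $\C$, we put $S_2(C)=\pi^*H^0(C_\C,\Omega^1)$. If $C$ and $\pi$ are defined over $\Q$, we call $C$ a {\it modular curve} of level $N$.
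\end{definition}

For a modular curve, $S_2(C)$ is also the space attached to the modular abelian variety $\pi_*:J_1(N)\to\jac{C}$.

\section{Non-hyperelliptic curves of genus $3$}

We use the following standard facts over $\C$.

\begin{enumerate}
\item[(A)] The members of any basis $\omega_1,\omega_2,\omega_3$ of the holomorphic differentials of a non-hyperelliptic curve of genus $3$ have no common zero, and $(\omega_1:\omega_2:\omega_3)$ embeds the curve as a smooth plane quartic. Every smooth plane quartic is non-hyperelliptic of genus $3$. See \cite[IV.5.1, IV.5.2 and IV.5.2.1]{Har}.
\item[(B)] The normalization of an irreducible plane curve of degree $d$ has genus at most $(d-1)(d-2)/2$, with equality only if the plane curve is smooth. See \cite[\S 8.3]{Ful}.
\end{enumerate}

\section{Non-hyperelliptic modular curves of genus $3$}

\subsection{The Criterion}

The equivalence of (i), (ii) and (iii) below, with the assertion about the jacobian, is \cite[Proposition 2]{GO}. We add statement (iv), which is all that our proof of sufficiency uses.

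\begin{theorem}\label{main}
For a modular abelian $3$-fold $\nu:J_1(N)\to A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S_2(A)=S_2(C)$ for some non-hyperelliptic curve $C$ of genus $3$ and some non-constant morphism $\pi:X_1(N)\to C$, both defined over $\Q$.
\item[(ii)] The same holds with $C$ and $\pi$ defined over $\C$.
\item[(iii)] For every basis $f=(f_1,f_2,f_3)$ of $S_2(A)$ there is an irreducible non-singular quartic form $F\in\C[X,Y,Z]$ such that
\begin{itemize}
\item[(a)] $F(f)=0$,
\item[(b)] $\psi_F(f)=(f_3f_1'-f_1f_3')/F_Y(f)$ is constant, where $f_i'=df_i/dz$.
\end{itemize}
\item[(iv)] For some basis $f$ of $S_2(A)$ there are a quartic form $F\neq 0$ and a cubic form $G$ in $\C[X,Y,Z]$ such that $F(f)=0$ and $f_3f_1'-f_1f_3'=G(f)$.
\end{enumerate}
Every curve $C$ as in {\rm (i)} satisfies $\jac{C}\Qisog A$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are clear.

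\smallskip
(ii)$\Rightarrow$(iii). Let $f$ be any basis of $S_2(A)$. Write $f_i\,dz=\pi^*\omega_i$, and let $F=0$ be the smooth quartic that (A) attaches to the basis $\omega_1,\omega_2,\omega_3$. In a local coordinate $t$ on $C$, write $\omega_i=w_i(t)\,dt$ and $w=(w_1,w_2,w_3)$. Then $F(w)=0$, and $\nabla F(w)$ vanishes nowhere by (A). Euler's identity and the chain rule give
$$
\nabla F(w)\cdot w=0,\qquad \nabla F(w)\cdot w'=0 .
$$
At each point, the vector $w\times w'$ either is zero or spans the space of vectors orthogonal to $w$ and $w'$. Hence
\begin{equation}\label{local}
w\times w'=c\,\nabla F(w)
\end{equation}
for a unique function $c$, and $c$ is holomorphic because $\nabla F(w)$ vanishes nowhere.

A holomorphic substitution $t=t(s)$ replaces $w$ by $v(s)=t'(s)\,w(t(s))$. Since $w\times w=0$ and $\nabla F$ is cubic, we have
\begin{equation}\label{subst}
v\times v'=t'(s)^3\,(w\times w'),\qquad \nabla F(v)=t'(s)^3\,\nabla F(w).
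\end{equation}
So $c$ does not depend on the coordinate. It is a holomorphic function on the compact curve $C$, and is therefore constant. Applying \eqref{subst} to the map $\mathbb{H}\to X_1(N)\to C$, for which $v=f$, turns \eqref{local} into
\begin{equation}\label{global}
f\times f'=c\,\nabla F(f).
\end{equation}
The second coordinate of \eqref{global} reads $f_3f_1'-f_1f_3'=c\,F_Y(f)$. Its left side is not zero, as $f_1/f_3$ is not constant. Thus $F_Y(f)\ne0$ and $\psi_F(f)=c$.

\smallskip
(iv)$\Rightarrow$(i). Let $D$ be the image of $(f_1:f_2:f_3):X_1(N)\to\PP^2$, and let $\pi:X_1(N)\to C$ be the induced map onto the normalization of $D$. Another basis of $S_2(A)$ only moves $D$ by an automorphism of $\PP^2$. Since some basis is defined over $\Q$, so are $C$ and $\pi$. The curve $D$ lies in $F=0$, so $C$ has genus at most $3$ by (B).

Regard $x=f_1/f_3$ and $y=f_2/f_3$ as functions on $C$. On $X_1(N)$ we have
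$$
0\neq dx=\frac{f_3f_1'-f_1f_3'}{f_3^2}\,dz=G(x,y,1)\,f_3\,dz .
$$
Hence $f_1\,dz$, $f_2\,dz$, $f_3\,dz$ are the pullbacks of the meromorphic differentials $x\eta$, $y\eta$, $\eta$ on $C$, where $\eta=dx/G(x,y,1)$. These three are holomorphic, because a pole pulls back to a pole: at a point of ramification index $e$, an order $n<0$ becomes $e(n+1)-1<0$. Therefore $S_2(A)\subseteq S_2(C)$. Comparing dimensions, we find that $C$ has genus $3$ and $S_2(A)=S_2(C)$. Now $D$ is a smooth quartic by (B), so $C\cong D$ is non-hyperelliptic by (A).

\smallskip
Finally, let $C$ be as in (i). The kernels of $\nu$ and $\pi_*$ have the same tangent space at the origin, namely the annihilator of $S_2(A)=S_2(C)$. They therefore have the same identity component $B$, which is defined over $\Q$, and $A\Qisog J_1(N)/B\Qisog\jac{C}$.
\end{proof}

\begin{remark}\label{smooth}
Under (iv), we have seen that the locus $F=0$ contains the smooth quartic $D$. So $F$ is an equation of $D$, and it is automatically irreducible and non-singular.
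\end{remark}

\subsection{A Linear Algorithm}

The algorithm of \cite[Proposition 3]{GO} looks for a quartic relation, which has to be non-singular, and then tests whether $\psi_F$ is constant. Identity \eqref{global} merges these steps into one linear system for the $15$ coefficients of $F$. We bound the precision by counting zeros, as in \cite[\S 2.1]{BGGP}.

\begin{corollary}\label{linear}
Let $A$ be a modular abelian $3$-fold of level $N$, and let $h=(h_1,h_2,h_3)$ be a basis of $S_2(A)$ with rational $q$-expansions. Let $g$ be the genus of $X_1(N)$ and put $\theta=q\,d/dq$. The conditions of Theorem \ref{main} hold if and only if some quartic form $F\in\Q[X,Y,Z]$ satisfies
\begin{equation}\label{system}
\nabla F(h)= h\times\theta h+O(q^{6g-2}).
\end{equation}
In that case $C:F=0$ is a smooth quartic, modular of level $N$, with $S_2(C)=S_2(A)$.
\end{corollary}

\begin{proof}
Suppose that the conditions hold. Since $d/dz=2\pi i\,\theta$, identity \eqref{global} gives a complex solution of \eqref{system}. The system is linear with rational coefficients, so it also has a rational solution.

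Conversely, let $F$ satisfy \eqref{system}. By the rule \eqref{subst}, each coordinate of
$$
\bigl(\nabla F(h)-h\times\theta h\bigr)\,(dq/q)^3
$$
is a holomorphic section of $(\Omega^1)^{\otimes3}$ on $X_1(N)$. This bundle has degree $6g-6$, while the section vanishes to order at least $6g-5$ at the cusp $\infty$. Hence $\nabla F(h)=h\times\theta h$. In particular $F\neq0$, and Euler's identity gives $4F(h)=h\cdot(h\times\theta h)=0$. So (iv) holds with $G=2\pi i\,F_Y$. The last assertion follows from Remark \ref{smooth} and the proof of (iv)$\Rightarrow$(i), because $(h_1:h_2:h_3)$ is defined over $\Q$.
\end{proof}

\begin{example}
We illustrate \eqref{system} with the data of \cite[Example 1]{GO}, where $A=A_{243E}$ and
\begin{align*}
h_1&=q-3q^5-2q^7-3q^8+O(q^{10}),\\
h_2&=q^2-q^5-3q^7-4q^8+O(q^{10}),\\
h_3&=q^4-2q^7-3q^8+O(q^{10}),\\
F&=X^3Z-3X^2Z^2-XY^3+9XYZ^2-6XZ^3\\
&\qquad+2Y^3Z-9Y^2Z^2+9YZ^3-2Z^4 .
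\end{align*}
Modulo $q^{10}$, both $\nabla F(h)$ and $h\times\theta h$ are equal to
$$
\bigl(2q^6-9q^9,\ \ -3q^5+12q^8+18q^9,\ \ q^3-4q^6+9q^7-18q^8-18q^9\bigr).
$$
\end{example}

\section{Conclusion}

Both conditions in the criterion of Gonz\'alez-Jim\'enez and Oyono are contained in the identity $f\times f'=c\,\nabla F(f)$. Its scalar product with $f$ gives the quartic relation, and its second coordinate gives the constancy of $\psi_F$. Conversely, the identity forces the quartic to be smooth and to have the prescribed differentials. We have not repeated the search of \cite{GO}, and we make no claim about their conjecture that the list of $44$ curves is complete.

\end{document}
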